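\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm,bottom=35mm,left=30mm,right=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\FF{\mathfrak{F}}
\def\Lie{\mathcal{L}}

\begin{document}

\title{On completeness of lightlike geodesic foliations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Hanounah and Mehidi states that a codimension $1$ totally geodesic lightlike foliation of a compact Lorentzian manifold has complete leaves exactly when the null geodesics of the leaves are complete. We give a short, coordinate-free proof, which applies to each leaf separately. It consists of one tensor inequality and two applications of Gr\"onwall's lemma. The same argument gives their completeness theorems for the affine lightlike geometry and its unimodular version. In the other direction, an explicit foliation of the $3$-torus shows that the statement fails for general connections preserving a degenerate metric. This answers a question of the same authors.

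\medskip
\noindent\textbf{Mathematics Subject Classification:} 53C12, 53C22, 53C50.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A geodesic of a compact Lorentzian manifold may cease to exist after a finite time, because conservation of its energy does not bound its velocity. Several hypotheses are known to prevent this: constant curvature \cite{Carriere,Klingler}, a timelike conformal Killing field \cite{RS}, or a parallel null vector field \cite{LS,MZ}. Hanounah and Mehidi \cite{HM} initiated the study of the same problem for the leaves of a foliation. The purpose of this note is to simplify the proof of their main theorem. All manifolds, foliations and tensors are smooth, and references to \cite{HM} are to the arXiv version.

\subsection{Completeness along the leaves}
Let $\FF$ be a foliation of a compact manifold $M$. By a \emph{lightlike structure} on $\FF$ we mean a pair $(\nabla,h)$, where $\nabla$ is a torsion-free connection along the leaves, and $h$ is a $\nabla$-parallel positive semidefinite metric on $T\FF$ whose radical has rank $1$. A geodesic of a leaf is \emph{null} if it is tangent to the radical. The following is the torsion-free case of \cite[Question 1.2]{HM}.

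\begin{question}\label{Q}
Does completeness of the null geodesics of a lightlike structure force completeness of the leaves?
\end{question}

Two sources of lightlike structures are considered in \cite{HM}:
\begin{itemize}
\item[\textbf{(A)}] codimension $1$ totally geodesic lightlike foliations of Lorentzian manifolds, with the induced connection and metric;
\item[\textbf{(B)}] foliations whose leaves are modeled on the affine lightlike geometry, for which $\nabla$ is flat.
\end{itemize}
The main theorem, \cite[Theorem 1.3]{HM}, concerns Item \textbf{(A)}. We state and prove it one leaf at a time.

\begin{theorem}[Hanounah--Mehidi]\label{main}
Let $\FF$ be a codimension $1$ totally geodesic lightlike foliation of a compact Lorentzian manifold $(M,g)$. A leaf of $\FF$ is geodesically complete for the induced connection if and only if its null geodesics are complete.
\end{theorem}

The ambient metric will serve only to produce a $1$-form which is closed on the leaves (Lemma \ref{eta}). The rest of the argument proves the following criterion, in any codimension.

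\begin{theorem}\label{criterion}
Let $(\nabla,h)$ be a lightlike structure on a foliation $\FF$ of a compact manifold $M$, with radical spanned by a vector field $V$. Assume that there is a $1$-form $\eta$ on $M$, closed on every leaf, such that
\begin{equation}\label{hyp}
\nabla_VV=\eta(V)\,V .
\end{equation}
Then a leaf is geodesically complete if and only if its null geodesics are complete.
\end{theorem}

In Item \textbf{(B)}, such a form comes from flatness. Hence Theorems 1.10 and 1.13 of \cite{HM}, proved there by a separate method based on Riemannian submersions, follow as well (Corollary \ref{affine}).

\subsection{Earlier work}
The only previous proof of Theorem \ref{main} known to us is that of \cite[Section 5]{HM}. It starts from the local normal form of the metric in coordinates $(u,v,x)$, where $v$ is an affine parameter on the null geodesics. Charts of uniform transverse size are made compatible and glued along an entire null geodesic by a continuation argument, and the geodesic equation is then read in the resulting tube. The coefficients of that equation depend on the unbounded variable $v$, so one must still exclude a blow-up of $v$ in finite time. This last point is stated there without an estimate (compare Remark \ref{why}). The proof below needs no normal form, charts or gluing, and it contains the required estimate.

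Several of its ingredients have appeared elsewhere. The form $\eta$ is the one used to define the Godbillon--Vey class \cite{GV}; it measures the linear holonomy of $\FF$. The link between the holonomy of a null foliation and the completeness of null geodesics was studied on Lorentzian tori by Carri\`ere and Rozoy \cite{CR}. That null flows preserve $h$ is well known, see \cite{Zeghib}. Sliding curves along null geodesics is the idea of the \emph{ribbon argument} of Moncrief and Isenberg \cite{MI}, which was adapted to non-integrable horizontal distributions by Reiris and Bustamante \cite{RB}. These works compare the null generators of a compact horizon with one another, under a curvature hypothesis.

The closest source for our method is the paper of Gurriaran and Minguzzi \cite[Section 4]{GM}. They prove a linear bound of the type \eqref{shear} below for a null vector field on a compact totally geodesic null hypersurface. Our observation is that this bound persists for the possibly unbounded \emph{geodesic} null field on the universal cover of a leaf, and that the tensor which yields it also controls the spacelike geodesics.

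\subsection{An incomplete example}
The assumption on $\eta$ cannot be removed from Theorem \ref{criterion}: the answer to Question \ref{Q} is negative.

\begin{theorem}\label{example}
There is a real analytic lightlike structure on a codimension $1$ foliation of $\T^3$ whose null geodesics are all complete, and which has an incomplete leaf.
\end{theorem}

\medskip
\paragraph{\textbf{Organization of the paper}} Section \ref{S2} contains the whole proof of Theorems \ref{main} and \ref{criterion}, followed by applications. Theorem \ref{example} is proved in Section \ref{S3}, which can be read independently.

\section{Lightlike foliations: completeness of the leaves}\label{S2}

\subsection{Prerequisites on differential equations}
Besides the Hopf--Rinow theorem, we use two textbook facts.

\begin{fact}[Escape lemma]\label{escape}
If a maximal integral curve of a vector field ends at a finite time $T$, then it lies outside any given compact set for all $t$ close enough to $T$.
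\end{fact}

\begin{fact}[Gr\"onwall's lemma]\label{gronwall}
A $C^1$ function $u$ on a bounded interval which satisfies $|u'|\le A+A'|u|$, with $A$ and $A'$ constant, is bounded.
\end{fact}

\subsection{The closed $1$-form}

\begin{lemma}\label{eta}
Let $V$ be a nowhere vanishing null vector field on a Lorentzian manifold $(M,g)$, such that $V^\perp$ is tangent to a foliation $\FF$. Then there is a $1$-form $\eta$ on $M$, closed on every leaf, which satisfies \eqref{hyp}.
\end{lemma}

\begin{proof}
The form $\alpha:=g(V,\cdot)$ has kernel $T\FF$, so by the Frobenius condition $d\alpha=\eta\wedge\alpha$ for some $1$-form $\eta$ on $M$. Differentiating gives $d\eta\wedge\alpha=0$, which means that $\eta$ is closed on the leaves. Since $g(V,V)=0$, for every $Z\in TM$ we have
\[
g(\nabla_VV,Z)=g(\nabla_VV,Z)-g(\nabla_ZV,V)=d\alpha(V,Z)=\eta(V)\,g(V,Z). \qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{criterion} and \ref{main}}

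\begin{proof}[Proof of Theorem \ref{criterion}]
One implication is trivial. For the other, let $F$ be a leaf whose null geodesics are complete. Choose a $1$-form $\theta$ on $M$ with $\theta(V)=1$, and for $X,Y\in T\FF$ set
\[
|X|_h^2:=h(X,X),\qquad \|X\|^2:=|X|_h^2+\theta(X)^2,\qquad B(X,Y):=(\nabla_X\theta)(Y)+\eta(X)\,\theta(Y).
\]
Then $\|\cdot\|$ is a Riemannian norm on $T\FF$, and by compactness of $M$ there is a constant $C$ such that $|B(X,Y)|\le C\|X\|\|Y\|$. By \eqref{hyp}, we have $B(V,V)=-\theta(\nabla_VV)+\eta(V)=0$. Put $X_0:=X-\theta(X)V$, so that $\|X_0\|=|X|_h$, and define $Y_0$ likewise. Then $B(X,Y)=B(X_0,Y)+\theta(X)B(V,Y_0)$, whence
\begin{equation}\label{key}
|B(X,Y)|\le C\big(\,|X|_h\,\|Y\|+\|X\|\,|Y|_h\,\big).
\end{equation}

Lift all these objects to the universal cover $\widetilde F$ of $F$. The Riemannian metric $\|\cdot\|^2$ is complete on the leaves, since its geodesic flow lives on the compact unit sphere bundle of $T\FF$. So the closed balls of $\widetilde F$ are compact. On $\widetilde F$ we can write $\eta=df$. Define $\xi:=e^{-f}V$ and $\nu:=e^{f}\theta$. By \eqref{hyp} and the Leibniz rule,
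\[
\nu(\xi)=1,\qquad \nabla_\xi\xi=0,\qquad \nabla\nu=e^fB .
\]
The orbits of $\xi$ are null geodesics, so by assumption its flow $\phi_s$ is defined for all $s\in\R$.

\medskip
\noindent\textbf{Step 1 (the flow preserves $h$, and distorts $\nu$ at most linearly).}
Differentiating $h(\xi,\cdot)=0$ gives $h(\nabla_X\xi,\cdot)=0$. As $\nabla$ is torsion-free, $(\Lie_\xi h)(X,Y)=h(\nabla_X\xi,Y)+h(X,\nabla_Y\xi)=0$, so $\phi_s$ preserves $h$. Next, by Cartan's formula,
\[
(\Lie_\xi\nu)(Y)=d\nu(\xi,Y)=(\nabla_\xi\nu)(Y)-(\nabla_Y\nu)(\xi)=B(V,Y)-B(Y,V).
\]
The factors $e^{\pm f}$ have cancelled, and \eqref{key} bounds the right-hand side by $2C|Y|_h$ in absolute value. Since $|d\phi_r(Y)|_h=|Y|_h$, integration along the flow yields
\begin{equation}\label{shear}
|(\phi_s^*\nu)(Y)-\nu(Y)|=\Big|\int_0^s(\Lie_\xi\nu)(d\phi_r(Y))\,dr\Big|\le 2C\,|s|\,|Y|_h .
\end{equation}

\medskip
Suppose now, for a contradiction, that $\gamma:[0,T[\,\to\widetilde F$ is a geodesic which cannot be extended to the time $T<\infty$. Fact \ref{escape}, applied to the geodesic flow of $\nabla$ on $T\FF$, gives $\|\dot\gamma\|\to\infty$. On the other hand, $c:=|\dot\gamma|_h$ is constant because $h$ is parallel. Therefore
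\begin{equation}\label{blow}
|\theta(\dot\gamma(t))|\longrightarrow\infty\qquad\text{as } t\to T .
\end{equation}

\noindent\textbf{Step 2 (the function $b:=\nu(\dot\gamma)$ is bounded).}
For $t$ near $T$, \eqref{blow} gives $\|\dot\gamma\|\le2|\theta(\dot\gamma)|$. Since $\gamma$ is a geodesic, \eqref{key} then gives
\[
|\dot b|=e^f|B(\dot\gamma,\dot\gamma)|\le 2Cc\,e^f\|\dot\gamma\|\le 4Cc\,|b| .
\]
By Fact \ref{gronwall}, there is a constant $A$ with $|b|\le A$ on $[0,T[$.

\medskip
\noindent\textbf{Step 3 ($\gamma$ stays in a compact subset of $\widetilde F$).}
We slide $\gamma$ along the flow so as to make it tangent to $\ker\theta$. Let $s(t)$ solve the scalar differential equation
\[
\dot s=(\phi_{-s}^*\nu)(\dot\gamma(t)),\qquad s(0)=0 .
\]
The right-hand side is smooth in $(t,s)\in[0,T[\,\times\R$. By \eqref{shear} and Step 2, it is at most $A+2Cc|s|$ in absolute value. By Facts \ref{gronwall} and \ref{escape}, $s$ is defined on all of $[0,T[$ and satisfies $|s|\le R$ for some $R$. The curve $\sigma(t):=\phi_{-s(t)}(\gamma(t))$ has velocity $\dot\sigma=d\phi_{-s}(\dot\gamma)-\dot s\,\xi$. Hence $\nu(\dot\sigma)=0$ by the choice of $s$, and $|\dot\sigma|_h=c$ by Step 1. It follows that $\|\dot\sigma\|=c$, so $\sigma$ stays in the closed ball $D$ of center $\gamma(0)$ and radius $cT$. Consequently $\gamma(t)=\phi_{s(t)}(\sigma(t))$ stays in the compact set $\{\phi_r(p)\ |\ |r|\le R,\ p\in D\}$.

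\medskip
\noindent\textbf{Conclusion.} By Step 3, $f$ is bounded along $\gamma$. By Step 2, so is $\theta(\dot\gamma)=e^{-f}b$. This contradicts \eqref{blow}. Thus $\widetilde F$ is complete, and so is $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Passing to a double cover of $M$ does not affect the completeness of any geodesic, so we may assume that the null line field $T\FF^\perp\subset T\FF$ is spanned by a vector field $V$. Since $\FF$ is totally geodesic, the Levi-Civita connection and $g$ restrict to a lightlike structure on $\FF$ with radical $\R V$. Lemma \ref{eta} provides the form $\eta$, and Theorem \ref{criterion} applies.
\end{proof}

\subsection{Applications}
We first recover Corollaries 1.4 and 1.5 of \cite{HM}.

\begin{corollary}
Let $(M,g)$ be a compact Lorentzian manifold.
\begin{enumerate}
\item If $l$ is a parallel null line field, then a leaf of $l^\perp$ is complete if and only if its geodesics tangent to $l$ are complete.
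\item If $V$ is a nowhere vanishing null Killing field and $V^\perp$ is integrable, then the leaves of $V^\perp$ are totally geodesic and complete.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The distribution $l^\perp$ is parallel, hence integrable and totally geodesic, and Theorem \ref{main} applies.

(2) Let $\alpha=g(V,\cdot)$. As $V$ is Killing, $2g(\nabla_XV,Y)=d\alpha(X,Y)$. By integrability this vanishes for $X,Y\in V^\perp$, so the leaves are totally geodesic. Moreover, $g(\nabla_VV,Z)=-g(\nabla_ZV,V)=0$ for all $Z$. The null geodesics of the leaves are therefore the orbits of $V$, which are complete since $M$ is compact. We conclude by Theorem \ref{main}.
\end{proof}

We turn to Item \textbf{(B)}. Let $\mathsf L(n)$ be the group of affine transformations of $\R^{n+1}$ preserving $dx_2^2+\dots+dx_{n+1}^2$ and the half-line field $\R_{>0}\,\partial_{x_1}$. Let $\mathsf L_{\mathsf u}(n)$ be the subgroup preserving $\partial_{x_1}$ itself. If the leaves of $\FF$ are modeled on $(\mathsf L(n),\R^{n+1})$, smoothly in the transverse direction, then $\FF$ inherits a flat lightlike structure with oriented radical. Recall that a connected affine manifold is geodesically complete if and only if its developing map is a diffeomorphism onto the affine space \cite{AM}.

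\begin{corollary}[{\cite[Theorems 1.10 and 1.13]{HM}}]\label{affine}
Let $M$ be compact, and let the leaves of $\FF$ be modeled on $(\mathsf L(n),\R^{n+1})$. Then a leaf is complete if and only if its null geodesics are. If the leaves are modeled on $(\mathsf L_{\mathsf u}(n),\R^{n+1})$, they are all complete.
\end{corollary}

\begin{proof}
Let $V$ span the radical. The radical is parallel, so there is a $1$-form $\eta$ on $M$ with $\nabla_XV=\eta(X)V$ for $X\in T\FF$. By flatness, $d\eta(X,Y)V=R^\nabla(X,Y)V=0$ for $X,Y\in T\FF$, and Theorem \ref{criterion} applies. For $\mathsf L_{\mathsf u}(n)$ one can take $V$ parallel along the leaves. Its orbits are then the null geodesics, and they are complete by compactness.
\end{proof}

\section{General lightlike structures: an incomplete example}\label{S3}

\begin{proof}[Proof of Theorem \ref{example}]
On $\T^3=(\R/2\pi\Z)^3$, with coordinates $(w,y,z)$, consider the commuting vector fields
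\[
V:=\partial_w+\sin^4\!z\;\partial_z,\qquad X:=\partial_y .
\]
They are everywhere independent, so they span the tangent bundle of a codimension $1$ foliation $\FF$. Define a connection along the leaves by
\[
\nabla_XX=\nabla_XV=\nabla_VX=0,\qquad \nabla_VV=\kappa V,\qquad \kappa:=2\sin y\,\sin z\,\cos z\,(3\sin z-\sin y).
\]
It is torsion-free, and the restriction of $dy$ to $T\FF$ is parallel. So $(\nabla,dy^2)$ is a real analytic lightlike structure with radical $\R V$.

\medskip
\noindent\textbf{The null geodesics are complete.}
The set $\{\sin z=0\}$ and its complement $U$ are invariant under the complete flow of $V$. On the first set $\kappa=0$, so the orbits of $V$ are complete geodesics. On $U$, a direct computation gives
\[
\kappa=df(V),\qquad\text{where}\quad f:=\Big(3-\frac{\sin y}{\sin z}\Big)^2 .
\]
Hence $e^{-f}V$ is a geodesic vector field on $U$. Since $f\ge0$, it runs through the orbits of $V$ no faster than $V$ does, so it is complete.

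\medskip
\noindent\textbf{An incomplete geodesic.}
For $t\in\,]0,\pi[$, let $a(t):=1/\sin^4t$, and let $\gamma(t):=(w(t),t,t)$ with $\dot w=a$. Then $\dot\gamma=X+aV$ is tangent to $\FF$. Along $\gamma$ we have $\kappa=4\sin^3t\cos t$, so
\[
\nabla_{\dot\gamma}\dot\gamma=(\dot a+\kappa a^2)\,V=\Big(-\frac{4\cos t}{\sin^5t}+\frac{4\sin^3t\cos t}{\sin^8t}\Big)V=0 .
\]
Thus $\gamma$ is a geodesic of a leaf. Its velocity is unbounded as $t\to\pi$, so it is incomplete.
\end{proof}

\begin{remark}\label{why}
The leaf containing $\gamma$ is a cylinder with global coordinates $(v,y)\in\R\times\R/2\pi\Z$, in which $h=dy^2$ and $\partial_v=e^{-f}V$ is a complete geodesic field. Along $\gamma$ the coordinate $y$ is affine in $t$, and yet $v$ blows up in finite time. So a tube of complete null geodesics is not enough, by itself, to prevent blow-up. The form $df$ is closed and satisfies \eqref{hyp} on $U$, but it is unbounded. The proof of Theorem \ref{criterion} uses, through the constant $C$ in \eqref{key}, that $\eta$ is defined on the whole compact manifold.
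\end{remark}

\end{document}
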